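# Convergence without ergodicity for viscous Hamilton–Jacobi equations, and Davies' conjecture for non-symmetric operators

Claude

*Autonomous unpublished manuscript*

**Abstract.** Large time convergence theorems for Hamilton–Jacobi–Bellman equations with quadratic growth in the gradient rely on positive recurrence of the long-run optimal diffusion. We remove this requirement. Under one Gårding inequality, we prove that the value function is semiconvex in the horizon, with constant $O(1/t)$. It follows that, whenever the long-run optimal diffusion is recurrent, finite horizon optimal controls converge to the long-run control if and only if the growth rates agree.

In the linear case this proves Davies' ratio limit conjecture for a large class of critical non-symmetric operators. The class includes all such operators with bounded drift and potential, on any Riemannian manifold. Boundedness is the exact threshold for the growth of the drift: the conjecture fails for recurrent planar diffusions whose drift grows arbitrarily slowly. In the positive recurrent case we also obtain an exponential rate from a single Lyapunov function.

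## 1. Introduction

### 1.1 The problem

Let $E$ be a connected noncompact Riemannian manifold without boundary, not necessarily complete, and fix $o\in E$. We write $x\to\infty$ when $x$ leaves every compact set. Consider

$$\partial_t v=\mathfrak F[v]:=\mathcal Lv+H(x,\nabla v)+V(x),\qquad v(0,\cdot)=v_0. \tag{1}$$

Here $\mathcal L$ is $\frac12\Delta$ plus a vector field and, for some $\kappa\in(0,1]$,

$$H(x,0)=0,\qquad H_p(x,0)=0,\qquad \kappa I\le H_{pp}\le I. \tag{2}$$

All data are smooth, and no growth conditions are imposed. We often suppress the argument $x$.

The equation of Robertson and Xing [RX] has this form after multiplying the unknown by a constant. There $E\subset\mathbb R^d$, the metric is the inverse of the diffusion matrix, and $H$ is a quadratic form. The diffusion matrix may degenerate or blow up at $\partial E$.

Solutions and supersolutions of (1) are taken smooth on $[0,\infty)\times E$. A solution $v$ is *minimal* if it lies below every supersolution $\bar v$ with $\bar v(0)\ge v_0$. Equivalently, its optimal diffusion does not explode (Lemma 7). Thus the solutions studied in [RX], restarted at any positive time, are minimal by [RX, Lemma 4.1].

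The ergodic equation and its bottom level are

$$\mathfrak F[\hat v]=\lambda,\qquad \lambda^*:=\inf\{\lambda:\ \mathfrak F[\phi]\le\lambda\text{ for some smooth }\phi\}. \tag{3}$$

Put $\mathcal L^\phi=\mathcal L+H_p(\nabla\phi)\cdot\nabla$ and $\hat{\mathcal L}=\mathcal L^{\hat v}$. Then $\hat{\mathcal L}$ generates the long-run optimal diffusion. There are two kinds of convergence, both locally uniform as $t\to\infty$:

$$\text{(V)}\quad v(t,\cdot)-\lambda t-\hat v\to\text{a finite constant},\qquad\qquad \text{(T)}\quad \nabla v(t,\cdot)\to\nabla\hat v .$$

Property (T) says that finite horizon optimal feedbacks converge to the long-run feedback. This is the turnpike property of risk-sensitive control and portfolio choice [GKRX, RX]. If $\hat{\mathcal L}$ is recurrent, then (T), localization and Girsanov's theorem show that the optimal laws converge in total variation on every fixed time window.

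When $H=\frac12|p|^2$, the function $e^v$ solves the linear equation for $\mathcal L+V$, and (T) is a strong ratio limit theorem. *Davies' conjecture* [D], as formulated for general operators by Pinchover [P1], asserts that the minimal heat kernel $k$ satisfies

$$\lim_{t\to\infty}\frac{k(t,x,y)}{k(t,o,o)}\ \text{ exists in }(0,\infty)\text{ for all }x,y. \tag{D}$$

### 1.2 Previous results

**The nonlinear equation.** Ichihara and Sheu [IS] proved (V) and (T) on $\mathbb R^d$ with identity diffusion matrix. Robertson and Xing [RX] treated general domains. They assume a function $\phi_0$ with $\mathfrak F[\phi_0]\to-\infty$, together with three further hypotheses (their Assumptions 2.4, 2.6 and 2.8). Related equations are treated in [I1, BQR, AB]. Exponential rates for Lipschitz nonlinearities and dissipative drifts appear in [HMR, HL].

All these results concern the positive recurrent regime, and (V) fails outside it (Theorem 5(b)). Ichihara [I2] developed a criticality theory for the stationary equation (3). We know of no general convergence theorem for (1) in the null recurrent or transient case.

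**The linear equation.** Property (D) is known in the following cases:

- positive-critical operators [P2];
- symmetric operators with a one-dimensional cone of positive solutions [ABJ];
- models with explicit asymptotics, such as short-range [M] or periodic ones (see [P1]).

Without uniqueness of positive solutions it can fail, as shown by Kozma [K] for graphs and Li [L] for manifolds.

Pinchover [P1, Remark 1.2] asked for a proof of (D) when the operator and its adjoint each have a one-dimensional cone of positive solutions. This includes all critical operators. Even under a uniform Harnack inequality, he obtained convergence only along a sequence of times, unless an extra hypothesis is made on the ratios $k(t+s,x,y)/k(t,x,y)$. The general ratio theorem of Nummelin [N] also assumes convergence of such ratios.

For discrete chains, the ratio limit can fail [C]. Kingman and Orey [KO] proved it for recurrent chains under a uniform aperiodicity condition.

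### 1.3 New results

For a measure $\mu$ with smooth positive density, write

$$\mathcal L=\tfrac12\operatorname{div}_\mu\nabla+b\cdot\nabla .$$

Our structural hypothesis is that $\mathcal L+V+\delta|b|^2$ is bounded above on $L^2(\mu)$ for some choice of $\mu$.

**(G)** There are $\mu$, $\delta\in(0,\frac12]$ and $C_0$ such that for all $f\in C_c^\infty(E)$,

$$\int\big(f\,b\cdot\nabla f+Vf^2+\delta|b|^2f^2\big)\,d\mu\le\int\big(\tfrac12|\nabla f|^2+C_0f^2\big)\,d\mu .$$

This requires no completeness, curvature bound, uniform ellipticity or recurrence. It holds in each of the following cases.

1. $\mathcal L$ is symmetric ($b=0$) and $\mathcal L+V$ is bounded above. This covers every one-dimensional diffusion with $V$ bounded above.
2. $V+(\frac12+\delta)|b|^2$ is bounded above, by Young's inequality. In particular, $b$ may be any bounded field and $V$ any function bounded above.
3. $\mathcal L$ is any stable Ornstein–Uhlenbeck generator and $V$ is bounded above. Take for $\mu$ the invariant Gaussian measure. Then $\operatorname{div}_\mu b=0$, $b$ is affine, and $\int|x|^2f^2\,d\mu\le C\int(|\nabla f|^2+f^2)\,d\mu$.

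**Theorem 1 (semiconvexity in the horizon).** *Assume (G). Let $v$ be a minimal solution with $e^{v_0}\in L^2(\mu)$. Let $\rho_0\in C_c^\infty(E)$ be a probability density with respect to $\mu$, and put $\ell(t)=\int v(t)\rho_0\,d\mu$. Then for $t>0$,*

$$\ell''(t)\ge-\frac{2}{\kappa\delta}\,\frac{C_0t+C_1-\ell(t)}{t^2},\qquad C_1=\log\|e^{v_0}\|_{L^2(\mu)}+\tfrac12\int\rho_0\log\rho_0\,d\mu .$$

*In particular, $\ell''(t)\ge-C/t$ for $t\ge1$.*

**Theorem 2 (convergence without ergodicity).** *Make the assumptions of Theorem 1.*

*(a) If $v(t,o)/t\to\lambda\in\mathbb R$, then $\partial_tv\to\lambda$ locally uniformly. The functions $v(t,\cdot)-v(t,o)$ are precompact in $C^2_{\rm loc}$, and every limit point as $t\to\infty$ solves $\mathfrak F[\phi]=\lambda$.*

*(b) Suppose that $\mathfrak F[\hat v]=\lambda^*$ has exactly one solution up to additive constants. This holds whenever (3) has a solution $(\hat v,\lambda)$ with $\hat{\mathcal L}$ recurrent, and then $\lambda=\lambda^*$. Then*

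$$\text{(T) holds}\quad\Longleftrightarrow\quad\limsup_{t\to\infty}v(t,o)/t\le\lambda^* .$$

*(c) In the setting of (b), both conditions hold if $v_0\le\phi$ for some smooth $\phi$ with $\limsup_{x\to\infty}\mathfrak F[\phi]\le\lambda^*$. In particular, they hold if $v_0-\hat v$ is bounded above.*

As an example, take $\mathfrak F[v]=\frac12\Delta v+\frac12c(x)|\nabla v|^2+\beta V$ on $\mathbb R^d$, with $c$ and $V\to0$ as in [I2]. At the critical coupling $\beta$, one has $\lambda^*=0$ and $\hat v$ is unique [I2]. Take $\phi$ constant and $d\mu=e^{-\sqrt{1+|x|^2}}dx$. Theorem 2 then gives (T) for every $v_0$ that is bounded above.

**Corollary 3 (Davies' conjecture).** *Assume (G), and take $H=\frac12|p|^2$ in the definition of $\lambda^*$. Let $k$ be the minimal heat kernel of $\mathcal L+V$ with respect to $\mu$. Then*

$$k(t+s,x,y)/k(t,x,y)\to e^{\lambda^*s}\qquad\text{for all }s,x,y .$$

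*Suppose also that $\mathcal L+V-\lambda^*$ and its adjoint have unique positive solutions $\varphi,\varphi^*$ with $\varphi(o)=\varphi^*(o)=1$, as in the critical case. Then*

$$k(t,x,y)/k(t,o,o)\to\varphi(x)\varphi^*(y).$$

By case 1 above, this contains the symmetric theorem of [ABJ] for smooth coefficients. It answers Pinchover's question positively under (G). Without such a hypothesis the answer is negative.

**Theorem 4 (sharpness).** *Let $\omega:[0,\infty)\to[0,\infty)$ tend to infinity, however slowly. There is a smooth field $b$ on $\mathbb R^2$ with $|b(x)|\le\omega(|x|)$ such that $\frac12\Delta+b\cdot\nabla$ is recurrent, hence critical, and (D) fails.*

*Moreover, $v=\log k(1+t,\cdot,y)$ is a minimal solution of (1) with $H=\frac12|p|^2$ and $V=0$. Here $\hat v=0$ and $v_0$ is bounded above, but (T) fails.*

The last theorem concerns (V) and does not use (G).

**Theorem 5 (the ergodic regime).** *Let $(\hat v,\lambda)$ solve (3), let $v$ solve (1), and put $h=v-\lambda t-\hat v$.*

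*(a) If $\hat{\mathcal L}$ is positive recurrent, then $h(t,\cdot)$ converges locally uniformly to a constant $h_\infty\in(-\infty,\infty]$. If $h_\infty<\infty$, then (T) holds.*

*(b) If $\hat{\mathcal L}$ is not positive recurrent, $v$ is minimal, and $v_0-\hat v\to-\infty$ at infinity, then $h(t,\cdot)\to-\infty$.*

*(c) Suppose $\hat{\mathcal L}$ is positive recurrent, $v$ is minimal, and $v_0\le\phi$ for a smooth $\phi$ with $\limsup_{x\to\infty}\mathfrak F[\phi]<\lambda$. Then $h_\infty<\infty$, and there is $c>0$ such that $|h-h_\infty|+|\nabla h|\le C_Ke^{-ct}$ on every compact set $K$.*

In the setting of [RX], the function $\phi_0$ alone gives positive recurrence [RX, Proposition 2.3]. So for smooth data, [RX, Theorem 2.11] holds for the minimal solution without Assumptions 2.4, 2.6 and 2.8. It also needs no lower bound on $v_0$, and it holds with an exponential rate.

### 1.4 Method

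For first order equations, one compares nearby horizons by running an optimal path slightly faster or slower [DS]. This is impossible for diffusion paths, because it changes the quadratic variation. We instead reparametrize the *flow of marginal laws*.

This uses the fluid formulation of stochastic control, familiar from the Schrödinger problem [CGP]. Conforti and Tamanini [CT] studied the dependence of that problem on the horizon, for reversible diffusions with a curvature bound. Related energy arguments on the torus appear in [CGMT]. Our main observation is that (G) bounds the kinetic energy of a nearly optimal flow by $O(t)$.

## 2. Preliminaries

Fix an exhaustion of $E$ by smooth relatively compact domains $E_n$ with $\bar E_n\subset E_{n+1}$. We use the following classical linear facts [Pk, P2].

- **(L1)** For a recurrent diffusion, positive superharmonic functions are constant.
- **(L2)** For a positive recurrent diffusion, $P_t(x,\cdot)$ converges in total variation to the invariant probability, locally uniformly in $x$. For any other diffusion, $P_tf\to0$ for every continuous $f$ vanishing at infinity.
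- **(L3)** For an elliptic operator $\mathcal A$, the principal Dirichlet eigenvalues on $E_n$ increase to $\inf\{\lambda:\mathcal A\Phi\le\lambda\Phi\text{ for some }\Phi>0\}$. When this number is finite, it equals $\lim t^{-1}\log k(t,x,y)$, locally uniformly in $x,y$.

Taylor's formula and (2) give, for smooth $\phi,\psi$,

$$\frac{\mathcal L^\phi e^{\kappa\psi}}{\kappa e^{\kappa\psi}}=\mathcal L^\phi\psi+\tfrac\kappa2|\nabla\psi|^2\le\mathfrak F[\phi+\psi]-\mathfrak F[\phi]\le\mathcal L^\phi\psi+\tfrac12|\nabla\psi|^2=\frac{\mathcal L^\phi e^{\psi}}{e^{\psi}} . \tag{4}$$

**Lemma 6.** *(a) For each compact $K$ there is $C_K$ such that every solution of (1) satisfies $v(t,x)\le v(t+1,y)+C_K$ for $t\ge1$ and $x,y\in K$.*

*(b) A locally bounded family of solutions on an open subset of $\mathbb R\times E$ is precompact in $C^{1,2}_{\rm loc}$.*

*Proof.* By (4) with $\phi=0$, the function $e^v$ is a subsolution for $\partial_t-\mathcal L-V$, and $e^{\kappa v}$ is a supersolution for $\partial_t-\mathcal L-\kappa V$.

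For some $r>0$, the weak Harnack inequality bounds the $L^r$ norm of $e^{\kappa v}$ on a small cylinder by a multiple of its infimum on a later cylinder. The local maximum principle holds for every positive exponent, so it bounds $\sup e^v$ on a smaller cylinder by a multiple of the $L^{\kappa r}$ norm of $e^v$. Both estimates are in [Lb, Chapter VII]. Combining them and chaining cylinders proves (a).

Part (b) follows from the interior gradient estimates for equations with quadratic growth [LSU, Chapter V] and Schauder theory. ∎

Choose $\chi_n\in C_c^\infty(E_n)$ with $0\le\chi_n\le1$ and $\chi_n=1$ on $E_{n-1}$. Given a solution $v$, let $g_n$ solve

$$\partial_tg_n=\mathcal L^{v(t)}g_n\ \text{ in }E_n,\qquad g_n|_{\partial E_n}=0,\qquad g_n(0)=\chi_n . \tag{5}$$

The $g_n$ increase to a smooth solution $g_\infty$ on $[0,\infty)\times E$, with $0<g_\infty\le1$ and $g_\infty(0)=1$. The number $g_\infty(T,x)$ is the probability that the diffusion with generator $\mathcal L^{v(T-s)}$, started at $x$, does not explode by time $T$.

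**Lemma 7.** *The solution $v$ is minimal if and only if $g_\infty\equiv1$. In that case the following comparison holds for every open $U\subset E$. Let $\bar v$ be a supersolution in $(t_0,t_1]\times U$, continuous on the closure. If $\bar v\ge v$ at time $t_0$ and on $[t_0,t_1]\times\partial U$, where $\partial U$ is the boundary in $E$, then $\bar v\ge v$.*

*Proof.* By (4), $v+\log g_\infty$ is a supersolution with initial value $v_0$. So minimality forces $g_\infty=1$.

Conversely, let $g_\infty=1$ and let $\bar v$ be as stated. By (4), $z=e^{\kappa(\bar v-v)}$ satisfies $\partial_tz\ge\mathcal L^{v(t)}z$. Also $z\ge g_n$ on the parabolic boundary of $(t_0,t_1]\times(U\cap E_n)$. The maximum principle gives $z\ge g_n$ inside, and letting $n\to\infty$ gives $z\ge1$. The case $U=E$, $t_0=0$ is minimality. ∎

**Remark (existence).** A minimal solution exists as soon as some supersolution starts above $v_0$. Solve (1) in $E_n$ with initial value $v_0$ and lateral values $v_0-jt$ [LSU, Chapter V]. These solutions decrease in $j$. Inside $E_n$ they are bounded below by $\kappa^{-1}\log$ of the Dirichlet solution for $\mathcal L+\kappa V$ with initial value $\chi_ne^{\kappa v_0}$. Their limits $v_n$ increase with $n$ and lie below every supersolution that starts above $v_0$. By local estimates, $\lim v_n$ is the minimal solution.

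Under (G), the Dirichlet semigroups of $\mathcal L+V$ on $E_n$ have $L^2(\mu)$ norm at most $e^{C_0t}$. So does their limit, the minimal semigroup $T_t$. Hence, if $e^{v_0}\in L^2(\mu)$, then $\log T_te^{v_0}$ is a supersolution of the required kind.

**Lemma 8.** *Let $(\hat v,\lambda)$ solve (3). The substitution $u=e^{\kappa(v-\lambda t-\hat v)}$ turns (1) into*

$$\partial_tu=\mathcal N[u]:=\hat{\mathcal L}u+u\,\Gamma(\nabla u/u),$$

*where $\Gamma(x,\cdot)$ is convex and $0\le\Gamma(q)\le|q|^2/(2\kappa)$. On positive functions, $\mathcal N$ is positively homogeneous and subadditive, and it vanishes on constants. Moreover,*

$$\mathcal N[\Phi]=\kappa(\mathfrak F[\phi]-\lambda)\Phi\qquad\text{for }\Phi=e^{\kappa(\phi-\hat v)} . \tag{6}$$

*Proof.* Direct computation gives both identities, with

$$\Gamma(q)=\kappa\big[H(\nabla\hat v+q/\kappa)-H(\nabla\hat v)\big]-H_p(\nabla\hat v)\cdot q-\tfrac12|q|^2 .$$

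This function vanishes to first order at $0$, and its Hessian $\kappa^{-1}H_{pp}-I$ lies between $0$ and $\kappa^{-1}I$. Finally, $(u,q)\mapsto u\,\Gamma(q/u)$ is convex and homogeneous of degree one, hence subadditive. ∎

In particular, sums of positive supersolutions of $\partial_tu=\mathcal N[u]$ are supersolutions.

## 3. Proof of Theorem 1

In this section, integrals and divergences are taken with respect to $\mu$. Let $L(x,\cdot)$ be the Legendre transform of $H(x,\cdot)$. By (2),

$$L(\alpha)\ge\tfrac12|\alpha|^2,\qquad I\le L_{\alpha\alpha}\le\kappa^{-1}I .$$

Let $D=E_n$, with $n$ so large that $\operatorname{supp}\rho_0\subset D$.

**Step 1: flows and payoffs.** A *flow* on $[0,T]$ is a function $\rho$ together with a vector field $J$, both smooth on $[0,T]\times\bar D$ and vanishing on $\partial D$, such that

$$\partial_s\rho+\operatorname{div}J=0,\qquad\rho(0)=\rho_0,\qquad\rho>0\text{ in }(0,T)\times D .$$

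Each $\rho(s)$ is a probability density. The *control* $\alpha$ of the flow is defined by

$$J=(b+\alpha)\rho-\tfrac12\nabla\rho .$$

If $\iint|\alpha|^2\rho<\infty$, the *payoff* of the flow is

$$\Pi=\int v_0\,\rho(T)+\int_0^T\!\!\int\big(V-L(\alpha)\big)\rho .$$

Evaluate $v$ at time $T-s$. Integration by parts and (1) give

$$\frac d{ds}\int v\rho=\int\big(-\partial_tv+\mathcal Lv+\alpha\cdot\nabla v\big)\rho=\int\big(\alpha\cdot\nabla v-H(\nabla v)-V\big)\rho .$$

Hence

$$\ell(T)-\Pi=\int_0^T\!\!\int\big(L(\alpha)+H(\nabla v)-\alpha\cdot\nabla v\big)\rho .$$

As a function of $\alpha$, the bracket attains its minimum value $0$ at $a:=H_p(\nabla v(T-s))$. Therefore

$$0\le\ell(T)-\Pi\le\frac1{2\kappa}\int_0^T\!\!\int|\alpha-a|^2\rho . \tag{7}$$

**Step 2: a nearly optimal flow.** Fix $T>0$. We condition the optimal diffusion to stay in $D$.

Let $g(s)=g_n(T-s)$, with $g_n$ from (5). Thus $\partial_sg+\mathcal Lg+a\cdot\nabla g=0$. Let $\sigma$ solve the adjoint problem

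$$\partial_s\sigma=\operatorname{div}\big(\tfrac12\nabla\sigma-(b+a)\sigma\big),\qquad\sigma|_{\partial D}=0,\qquad\sigma(0)=\rho_0/g(0).$$

Both problems have data in $C_c^\infty(D)$, so $g$ and $\sigma$ are smooth on $[0,T]\times\bar D$. Both are positive in $(0,T)\times D$. Set

$$\rho=\sigma g,\qquad J=(b+a)\sigma g+\tfrac12\sigma\nabla g-\tfrac12g\nabla\sigma .$$

The two equations show that this is a flow. Its control is $\alpha=a+\nabla\log g$.

By Hopf's lemma, $\sigma$ and $g$ are comparable to $d=\operatorname{dist}(\cdot,\partial D)$, locally uniformly in $s\in(0,T)$. Consequently $f=\sqrt\rho$ is Lipschitz and belongs to $H_0^1(D)$. Also $J\log g$ and $J\log\rho$ are $O(d|\log d|)$ near $\partial D$. This justifies the integrations by parts below for $0<s<T$. The functions $\int\rho\log g=\int\sigma g\log g$ and $S(s):=\int\rho\log\rho$ are continuous on $[0,T]$.

The equation for $g$ gives

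$$\int\sigma\,\partial_sg=\int\big(\tfrac12\nabla\sigma-(b+a)\sigma\big)\cdot\nabla g .$$

Therefore

$$\frac d{ds}\int\rho\log g=\int\frac{J\cdot\nabla g}{g}+\int\sigma\,\partial_sg=\frac12\int|\nabla\log g|^2\rho .$$

Since $g(T)=\chi_n\le1$, integration in $s$ yields

$$\frac12\int_0^T\!\!\int|\alpha-a|^2\rho\le\varepsilon_n:=-\int\rho_0\log g_n(T).$$

By Lemma 7 and monotone convergence, $\varepsilon_n\to0$. Since $a$ is bounded on $[0,T]\times\bar D$, the payoff is defined, and (7) gives

$$\Pi\ge\ell(T)-\varepsilon_n/\kappa . \tag{8}$$

**Step 3: the kinetic energy.** Put $w=J/\rho$ and $\mathcal K=\int_0^T\!\int|w|^2\rho$. We have

$$S'=\int\frac{J\cdot\nabla\rho}{\rho}=2\int f\,(b+\alpha)\cdot\nabla f-2\int|\nabla f|^2 .$$

Use $L(\alpha)\ge\frac12|\alpha|^2$, complete the square, and apply (G) to $f$:

$$\begin{aligned}\int(L(\alpha)-V)\rho-\tfrac12S'&\ge\tfrac12\int|\alpha f-\nabla f|^2+\int\big(\tfrac12|\nabla f|^2-f\,b\cdot\nabla f-Vf^2\big)\\&\ge\tfrac12\int|\alpha f-\nabla f|^2+\delta\int|bf|^2-C_0\\&\ge\tfrac\delta2\int|w|^2\rho-C_0 .\end{aligned}$$

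The last line uses $wf=bf+(\alpha f-\nabla f)$ and $\delta\le\frac12$. Integrating over $(0,T)$,

$$\tfrac\delta2\mathcal K\le C_0T-\Pi+\Big(\int v_0\,\rho(T)-\tfrac12S(T)\Big)+\tfrac12S(0).$$

By Jensen's inequality, the term in parentheses is at most $\frac12\log\int e^{2v_0}$. With (8) we obtain

$$\mathcal K\le\frac2\delta\big(C_0T+C_1-\ell(T)+\varepsilon_n/\kappa\big). \tag{9}$$

**Step 4: changing the horizon.** For $\theta>0$, the pair $\big(\rho(s/\theta),\ \theta^{-1}J(s/\theta)\big)$ is a flow on $[0,\theta T]$. Its control is $\alpha-w+w/\theta$, evaluated at time $s/\theta$. This control is square integrable by (9). The left inequality of (7), for the horizon $\theta T$, gives

$$\ell(\theta T)\ge\Pi(\theta):=\int v_0\,\rho(T)+\theta\int_0^T\!\!\int\big(V-L(\alpha-w+w/\theta)\big)\rho .$$

Note that $\Pi(1)=\Pi$, and that

$$\frac{d^2}{d\theta^2}\big[\theta L(\alpha-w+w/\theta)\big]=\theta^{-3}L_{\alpha\alpha}[w,w]\le\frac{|w|^2}{\kappa\theta^3}.$$

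Take $\theta=1\pm r$ with $0<r<1$, and use (8):

$$\ell((1+r)T)+\ell((1-r)T)-2\ell(T)\ge-\frac{r^2\,\mathcal K}{\kappa(1-r)^3}-\frac{2\varepsilon_n}\kappa .$$

Insert (9) and let $n\to\infty$. Then divide by $r^2T^2$ and let $r\to0$. This proves the first inequality of the theorem.

Finally, Lemma 6(a) gives $\ell(t+1)\ge\ell(t)-C$ for $t\ge1$. Hence $\ell(t)\ge-C't$ for $t\ge1$, and the second inequality follows. ∎

## 4. Proofs of Theorem 2 and Corollary 3

**Proof of Theorem 2(a).** Fix $\rho_0$ as in Theorem 1. By Lemma 6(a), for $x$ in a compact set and $t\ge2$,

$$\ell(t-1)-C\le v(t,x)\le\ell(t+1)+C . \tag{10}$$

Hence $\ell(t)/t\to\lambda$. For $0<r\le\frac12$ and $t\ge2$, Theorem 1 and Taylor's formula give

$$\ell((1\pm r)t)-\ell(t)\ge\pm rt\,\ell'(t)-Cr^2t .$$

Divide by $rt$ and let $t\to\infty$. This gives $\limsup|\ell'(t)-\lambda|\le Cr$. Since $r$ is arbitrary, $\ell'(t)\to\lambda$.

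Now let $t_j\to\infty$. By (10) and the boundedness of $\ell'$, the solutions $v(t_j+s,x)-v(t_j,o)$ are locally bounded on $\mathbb R\times E$. By Lemma 6(b), a subsequence converges in $C^{1,2}_{\rm loc}$ to a solution $v_\infty$. For every $\rho_0$ and every $s$,

$$\int\partial_sv_\infty(s)\,\rho_0\,d\mu=\lim_j\ell'(t_j+s)=\lambda .$$

Thus $\mathfrak F[v_\infty]=\partial_sv_\infty\equiv\lambda$. The sequence $t_j$ was arbitrary, so (a) follows.

**Proof of (b).** Suppose first that $(\hat v,\lambda)$ solves (3) and $\hat{\mathcal L}$ is recurrent. If $\mathfrak F[\phi]\le\lambda$, then $\Phi=e^{\kappa(\phi-\hat v)}$ satisfies $\hat{\mathcal L}\Phi\le\mathcal N[\Phi]\le0$ by (6). By (L1), $\phi-\hat v$ is constant. This proves that $\lambda=\lambda^*$ and that $\hat v$ is unique.

Now assume only that $\mathfrak F[\hat v]=\lambda^*$ has a unique solution. No positive $\Phi$ satisfies $\hat{\mathcal L}\Phi\le-\varepsilon\Phi$ with $\varepsilon>0$, because (4) would then give $\mathfrak F[\hat v+\log\Phi]\le\lambda^*-\varepsilon$. By (L3), the heat kernel of $\hat{\mathcal L}$ therefore has exponential rate $0$.

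The function $u$ of Lemma 8 is a positive supersolution of $\partial_tu=\hat{\mathcal L}u$. So $u(t)\ge\hat P_tu(0)$, where $\hat P_t$ is the minimal semigroup of $\hat{\mathcal L}$. It follows that

$$\liminf_{t\to\infty}v(t,o)/t\ge\lambda^* .$$

If also $\limsup v(t,o)/t\le\lambda^*$, then (a) and uniqueness give (T).

Conversely, assume (T). After one integration by parts, $\ell'(t)=\int\mathfrak F[v(t)]\rho_0\,d\mu$ involves only $\nabla v$. So $\ell'(t)\to\int\mathfrak F[\hat v]\rho_0\,d\mu=\lambda^*$, and (10) gives $v(t,o)/t\to\lambda^*$.

**Proof of (c).** Let $\Phi=e^{\kappa(\phi-\hat v)}$ and $\varepsilon>0$. By (6), there is $M>0$ with $\mathcal N[\Phi]\le\varepsilon(\Phi+M)$. By subadditivity, $e^{\varepsilon t}(\Phi+M)$ is a supersolution of $\partial_tu=\mathcal N[u]$. It starts above $u(0)$, so by minimality it dominates $u$. Thus $\limsup v(t,o)/t\le\lambda^*+\varepsilon/\kappa$ for every $\varepsilon>0$. ∎

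**Proof of Corollary 3.** Testing (G) with the principal Dirichlet eigenfunctions on $E_n$ and using (L3) shows that $\lambda^*\le C_0$.

Fix $y$ and set $v(t,x)=\log k(1+t,x,y)$. The semigroup identity gives $e^{v(t)}=T_te^{v_0}$, so $v$ is a minimal solution of (1) with $H=\frac12|p|^2$.

Let $\chi\in C_c^\infty(E)$ be nonnegative and not identically zero. The Harnack inequality in the second space variable gives

$$k(1,x,y)\le C\,T_2\chi(x)\qquad\text{for all }x\in E. \tag{11}$$

Since $T_2$ is bounded on $L^2(\mu)$, we have $e^{v_0}\in L^2(\mu)$. By (L3), $v(t,o)/t\to\lambda^*$.

Theorem 2(a) now gives $\partial_t\log k(t,x,y)\to\lambda^*$, which implies the first assertion. If $\varphi$ is unique, it also gives

$$k(t,x,y)/k(t,o,y)\to\varphi(x).$$

The adjoint operator is $\frac12\operatorname{div}_\mu\nabla-b\cdot\nabla+V-\operatorname{div}_\mu b$. It has the same quadratic form and the same $|b|$, so it also satisfies (G). Its heat kernel is $k(t,y,x)$. Hence $k(t,o,y)/k(t,o,o)\to\varphi^*(y)$. Multiplying the two limits completes the proof. ∎

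## 5. Proof of Theorem 4

The notation of this section is independent of Section 3. For a drift $b$ on $\mathbb R^2$, let $dX=b(X)\,dt+dW$ and

$$q_b(t)=\mathbb P_0(X_t\in B_1),$$

where $B_r$ is the open disc of radius $r$ about the origin.

We first show that convergence of spatial ratios limits how fast $q_b$ can rise. We then violate that limit with a sequence of long closed currents, each of which carries mass away and returns it abruptly.

**Lemma 9.** *Suppose that for some $y$, the ratio $k(t,x,y)/k(t,0,y)$ has a limit in $(0,\infty)$ for every $x$. Then there is $C$ such that*

$$q_b(t+s)\le Ce^{Cs}q_b(t)\qquad\text{for }t\ge2,\ s\ge0 .$$

*Proof.* Write $u=k(\cdot,\cdot,y)$. The function $x\mapsto\sup_{t\ge1}u(t,x)/u(t,0)$ is finite and lower semicontinuous. By Baire's theorem, it is bounded on some closed disc $\bar U$, with centre $z$. The ratio $u(t,z)/u(t,0)$ is bounded away from $0$ and $\infty$ for $t\ge1$. So there is $N$ with $u(t,\cdot)\le Nu(t,z)$ on $\bar U$ for all $t\ge1$.

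Choose $s_0>0$ such that the process started at $z$ leaves $U$ by time $s_0$ with probability at most $1/(2N)$. Put $m=\max_{0\le s\le s_0}u(t+s,z)$. Optional stopping at the exit from $U$ gives $m\le Nu(t,z)+m/2$, so $m\le2Nu(t,z)$.

Iterating, $u(t+s,0)\le Ce^{Cs}u(t,0)$ for $t\ge1$ and $s\ge0$. Finally, the Harnack inequality in the second space variable gives $C^{-1}u(t-1,0)\le q_b(t)\le Cu(t+1,0)$ for $t\ge2$. ∎

**Lemma 10.** *Let $R\ge1$ be such that $\omega\ge1$ on $[R,\infty)$. Let $b_0$ be a smooth field supported in $B_R$, and let $N\ge1$. There is a smooth compactly supported field $b$, with $b=b_0$ on $B_R$ and $|b(x)|\le\omega(|x|)$ outside $B_R$, such that*

$$q_b(t+s)>e^{Ns}q_b(t)\qquad\text{for some }t\ge2,\ s\ge1. \tag{12}$$

*Proof.* **A model current.** Take a smooth simple closed curve that meets $B_3$ exactly in the horizontal diameter. Parametrize it by arclength as $\xi(r)$, with $\xi(r)=re_1$ for $|r|<3$. Let $\tau$ be its length.

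By a partition of unity, its tangent field extends to $\beta\in C_c^\infty(\mathbb R^2;\mathbb R^2)$ with $|\beta|\le1$ and $\beta=e_1$ on $B_2$. Put $\Lambda=e^{\tau\operatorname{Lip}\beta}$.

**An escape rate.** Choose a smooth $c:\mathbb R\to(-\infty,1]$ that equals $1$ outside a compact set and satisfies $c\le-\|b_0\|_\infty$ on $[-R-1,R+1]$. Define $G$, up to a constant, by

$$G'(r)=2\int_{-\infty}^r\exp\Big(-2\int_y^rc\Big)dy .$$

Then $\frac12G''+cG'=1$, and $0<G'\le N_0$ for some $N_0\ge1$. Put

$$\varepsilon=1/(2N_0^2),\qquad\psi(x)=e^{-2\varepsilon G(x_1)} .$$

At every point where $b\cdot e_1\ge c(x_1)$, we have

$$\big(\tfrac12\Delta+b\cdot\nabla\big)\psi\le(-2\varepsilon+2\varepsilon^2N_0^2)\psi=-\varepsilon\psi . \tag{13}$$

**The drift.** Define, in this order,

$$\eta=\frac\varepsilon{8N},\qquad d=\min_{1\le r\le(1-\eta)\tau}|\xi(r)|\in(0,1],\qquad M=\frac{8\Lambda\tau}d .$$

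Since $\omega\to\infty$, there are $R_1>R+1$ and a smooth function $m$ with $0\le m(x)\le\omega(|x|)$ such that

$$m=0\text{ on }B_R,\qquad m\ge1\text{ outside }B_{R+1},\qquad m=M\text{ outside }B_{R_1}.$$

For a large scale $S$, set

$$b(x)=b_0(x)+m(x)\beta(x/S),\qquad T=\tau S/M .$$

This field has the required size and equals $b_0$ on $B_R$. All constants below are independent of $S$.

Outside $B_{R_1}$, the drift equals $M\beta(x/S)$. The latter field has the $T$-periodic orbit $z(t)=S\xi(Mt/S)$, and its Lipschitz constant is $\tau\operatorname{Lip}\beta/T$.

Suppose $X$ stays outside $B_{R_1}$ during $[t_1,t_2]$, where $t_2-t_1\le T$. Gronwall's inequality gives, for every $t_0$ and all $t\in[t_1,t_2]$,

$$|X_t-z(t_0+t-t_1)|\le\Lambda\Big(|X_{t_1}-z(t_0)|+\sup_{[t_1,t_2]}|W-W_{t_1}|\Big). \tag{14}$$

**Upper bound at time $t_*=(1-\eta)T$.** In $B_{2S}$ we have $b=b_0+me_1$, so $b\cdot e_1\ge c(x_1)$. By (13), $e^{\varepsilon t}\psi(X_t)$ is a supermartingale up to the exit from $B_{2S}$. Thus paths that stay in $B_{2S}$ contribute at most $Ce^{-\varepsilon t_*}$ to $q_b(t_*)$.

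Any other path with $X_{t_*}\in B_1$ has an excursion interval $[t_1,t_2]\subset[0,t_*]$ during which it stays outside $B_{R_1}$ and reaches radius $2S$, with $|X_{t_1}|=|X_{t_2}|=R_1$. We claim that, for large $S$, this forces

$$\sup_{[0,T]}|W|>dS/(4\Lambda).$$

Otherwise, (14) with $t_0=0$ gives $|X_t-z(t-t_1)|<dS-R_1$ on $[t_1,t_2]$. Then $|z(t-t_1)|$ exceeds $S$ somewhere in this interval, so

$$1\le M(t_2-t_1)/S\le(1-\eta)\tau .$$

By the definition of $d$, we get $|z(t_2-t_1)|\ge dS$. Hence $|X_{t_2}|>R_1$, a contradiction. This proves the claim.

We have $\mathbb P(\sup_{[0,T]}|W|>a)\le4e^{-a^2/(4T)}$. For $a=dS/(4\Lambda)$, the choice of $M$ makes this bound equal to $4e^{-T}$. Altogether,

$$q_b((1-\eta)T)\le Ce^{-\varepsilon T/2}. \tag{15}$$

**Lower bound at time $T$.** The principal Dirichlet eigenvalue of $-\frac12\Delta$ in $B_r$ tends to $0$ as $r\to\infty$. So there is $r_0$ such that

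$$\mathbb P\big(\sup_{[0,t]}|W|\le r_0\big)\ge C^{-1}e^{-\varepsilon t/4}\qquad\text{for all }t .$$

Put $R_2=R_1+\Lambda(r_0+1)+1$ and $t_0=R_2/M$. For large $S$ we have $z(t_0)=R_2e_1$, $z(T-t_0)=-R_2e_1$, and $|z|\ge R_2$ on $[t_0,T-t_0]$. We follow the path in three stages.

1. With probability bounded below, $|X_{t_0}-R_2e_1|\le1$. Indeed, we may restrict to paths in $B_{3R_2}$, where $b$ does not depend on $S$ for large $S$.
2. With conditional probability at least $C^{-1}e^{-\varepsilon T/4}$, we have $|W-W_{t_0}|\le r_0$ on $[t_0,T-t_0]$. By (14), $X$ then stays within $\Lambda(r_0+1)$ of $z$ until it first hits $\bar B_{R_1}$. So it cannot hit $\bar B_{R_1}$ in this interval, and $|X_{T-t_0}|\le2R_2$.
3. From any point of $\bar B_{2R_2}$, the process is in $B_1$ after time $t_0$ with probability bounded below, as in stage 1.

By the Markov property, $q_b(T)\ge C^{-1}e^{-\varepsilon T/4}$. Together with (15), this gives

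$$\frac{q_b(T)}{q_b((1-\eta)T)}\ge C^{-1}e^{\varepsilon T/4}=C^{-1}e^{2N\eta T}.$$

For large $S$, (12) follows with $t=(1-\eta)T$ and $s=\eta T$. ∎

**Proof of Theorem 4.** Start from the zero field and apply Lemma 10 successively with $N=1,2,\dots$. Let $b_N$ be the field obtained at stage $N$. It has compact support, so its diffusion is recurrent, because planar Brownian motion is.

We may therefore choose the radius $R\ge N+1$ for the next stage so large that the following hold.

- The support of $b_N$ lies in $B_R$, and $R$ exceeds all earlier radii.
- The strict inequality (12) of stage $N$ remains true for every field that equals $b_N$ on $B_R$. This is possible because the probability of leaving $B_R$ by time $t+s$ tends to $0$ as $R\to\infty$.
- From every point of $\bar B_N$, the process hits $B_1$ before leaving $B_R$ with probability at least $1-1/N$.

The fields $b_N$ stabilize on compact sets to a smooth field $b$ with $|b(x)|\le\omega(|x|)$. Its diffusion hits $B_1$ almost surely from every point, so it is recurrent.

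This field satisfies (12) for every $N$, which is incompatible with the conclusion of Lemma 9. So for no $y$ does $k(t,\cdot,y)/k(t,0,y)$ converge pointwise to a finite positive function. Therefore (D) fails, and so does (T) for $v=\log k(1+t,\cdot,y)$.

As in the proof of Corollary 3, $v$ is minimal. By (11), which does not use (G), $v_0$ is bounded above. ∎

## 6. Proof of Theorem 5

Let $u=e^{\kappa h}$, as in Lemma 8.

**Proof of (a).** We use the monotonicity argument of [IS, RX] together with Lemma 6. Let $\hat m$ be the invariant probability of $\hat{\mathcal L}$.

Since $u$ is a positive supersolution of $\partial_tu=\hat{\mathcal L}u$, we have $u(t+s)\ge\hat P_su(t)$. Hence $\int u(t)\,d\hat m$ increases to a limit $u_\infty\in(0,\infty]$. Applying (L2) to bounded truncations of $u(t)$ gives

$$\liminf_{s\to\infty}\ \inf_Ku(s)\ge u_\infty\qquad\text{for every compact }K .$$

If $u_\infty=\infty$, we are done.

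Otherwise, dominated convergence gives $\int(u_\infty-u(t))^+\,d\hat m\to0$. Since $\int u(t)\,d\hat m\le u_\infty$, it follows that $u(t)\to u_\infty$ in $L^1(\hat m)$. For a compact set $K$ with nonempty interior, Lemma 6(a) gives

$$\sup_Ku(t)\le C\inf_Ku(t+1)\le Cu_\infty/\hat m(K).$$

So $h$ is bounded on compact sets, uniformly in time. By Lemma 6(b), $h(t)\to\kappa^{-1}\log u_\infty$ in $C^2_{\rm loc}$.

**Proof of (b).** By (4), $\lambda t+\hat v+\log\hat P_te^{h(0)}$ is a supersolution of (1). Minimality gives $e^{h(t)}\le\hat P_te^{h(0)}$, which tends to $0$ by (L2).

**Proof of (c).** Let $\Phi=e^{\kappa(\phi-\hat v)}$. By (6), there are $\gamma,A>0$ and a compact set $K$ with nonempty interior such that

$$\mathcal N[\Phi]\le-\gamma\Phi+\gamma A\,\mathbf 1_K .$$

In particular, $\Phi$ is $\hat{\mathcal L}$-superharmonic outside $K$, so recurrence gives $\Phi\ge\min_K\Phi>0$. After increasing $\phi$ by a constant and adjusting $A$, we may assume $\Phi\ge1$.

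*Two barriers.* Let $a>0$, and suppose that $|u(t)-a|\le\eta\Phi$ on $E$. Then for $s\ge0$,

$$|u(t+s)-a|\le\eta\,(e^{-\gamma s}\Phi+A), \tag{16}$$

$$|u(t+s)-a|\le\eta\,e^{-\gamma s}\Phi+\sup_{[t,t+s]\times K}|u-a| . \tag{17}$$

To prove (16), note that $\Psi(s)=\eta\big(e^{-\gamma s}\Phi+A(1-e^{-\gamma s})\big)$ is a supersolution of $\partial_su=\mathcal N[u]$, by Lemma 8. Hence so are $a+\Psi$ and $u(t+\cdot)+\Psi$. Both $u$ and the constant $a$ correspond to minimal solutions, the latter because $\hat{\mathcal L}$ does not explode. Lemma 7 gives $u\le a+\Psi$ and $a\le u+\Psi$.

For (17), use the same argument in $E\setminus K$, with $\Psi(r)=\eta e^{-\gamma r}\Phi+\sup_{[t,t+s]\times K}|u-a|$ for $0\le r\le s$.

Since $|u(0)-1|\le\Phi$, inequality (16) shows that $u_\infty<\infty$. Add a constant to $v$ so that $u_\infty=1$, and put

$$\eta(t)=\sup_E|u(t)-1|/\Phi .$$

By (16), $\eta$ is finite and $\eta(t+s)\le(1+A)\eta(t)$. By (17) and part (a), $\eta(t)\to0$.

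*Contraction.* We claim that for some $\tau>0$, we have $\eta(t+\tau)\le\frac12\eta(t)$ for all large $t$. If not, there are $t_j\to\infty$ with $\eta(t_j+j)>\frac12\eta(t_j)$. Then $\eta(t_j)>0$, and we may set

$$f_j(s)=\frac{u(t_j+j+s)-1}{\eta(t_j)},\qquad s\ge-j .$$

By (16), $|f_j(s)|\le e^{-\gamma(j+s)}\Phi+A$. By Lemma 8,

$$\partial_sf_j=\hat{\mathcal L}f_j+\beta_j\cdot\nabla f_j,\qquad|\beta_j|\le\frac{|\nabla u|}{2\kappa u}(t_j+j+s),$$

and $\beta_j\to0$ locally uniformly by part (a).

Interior estimates give a subsequence converging locally uniformly to a solution $f$ of $\partial_sf=\hat{\mathcal L}f$ on $\mathbb R\times E$, with $|f|\le A$. Then $f(s)=\hat P_rf(s-r)$ for all $r>0$. Letting $r\to\infty$ and using (L2), we see that $f$ is a constant $c_*$.

Put $a_j=1+c_*\eta(t_j)$, which is positive for large $j$, and

$$\sigma_j=\sup_E|f_j(0)-c_*|/\Phi .$$

Apply (17) with $a=a_j$ on the time interval $[t_j+j-r,\ t_j+j]$. This gives $\limsup\sigma_j\le(1+A+|c_*|)e^{-\gamma r}$ for every $r>0$. So $\sigma_j\to0$.

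Next, (16) with $a=a_j$ gives $|f_j(s)-c_*|\le\sigma_j(e^{-\gamma s}\Phi+A)$ for $s\ge0$. For fixed $j$ we have $f_j(s)\to0$ as $s\to\infty$, so $|c_*|\le A\sigma_j$. Hence $c_*=0$. But then $\eta(t_j+j)/\eta(t_j)=\sigma_j\to0$, a contradiction. The claim is proved.

It follows that $|u(t)-1|\le Ce^{-ct}\Phi$ on $E$, for some $c>0$. The function $u-1$ solves a linear parabolic equation whose drift is bounded on compact sets, uniformly in time. Interior estimates therefore give the same rate for $\nabla u$ on compact sets. Since $h=\kappa^{-1}\log u$, this proves (c). ∎
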